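\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\dSch}{d\mathrm{Sch}_{/B}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\dCH}{d\mathrm{CH}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\spec}{\operatorname{Spec}}

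\title{Grothendieck-Riemann-Roch for derived schemes by blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bivariant Grothendieck-Riemann-Roch theorem of
Lowrey and Sch\"urg, in any characteristic. After an ordinary blow-up, the
homotopy sheaves of a quasi-smooth closed subscheme are the exterior powers of a
vector bundle, and the comparison of orientations becomes the Borel-Serre
identity. This replaces the deformation of the derived structure sheaf to the
normal cone.
\end{abstract}

\section{Introduction}

In this paper we reprove the Grothendieck-Riemann-Roch theorem of Lowrey and
Sch\"urg \cite{LS}. It relates two bivariant theories on derived schemes whose
truncations are quasi-projective over a smooth base: the Grothendieck group
$K(f)$ of relatively perfect complexes, and the operational Chow group
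$\dCH(f)$. A quasi-smooth morphism $f:X\to Y$ is oriented by $[\sO_X]$ in the
first theory and by the virtual Gysin homomorphism $[f^!]_{vir}$ in the second.
Comparing the two yields Kontsevich's formula for the virtual class
\cite[1.4.2]{Ko}, as well as the following.

\begin{proposition}\label{cohom}
Let $f:X\to Y$ be proper, with $X$ and $Y$ quasi-smooth over a field $k$. If
$\sP$ and $f_*\sP$ are perfect, then
\[
ch(f_*\sP)\cdot\Td(\mT_{Y/k})\cap[Y]_{vir}
 =f_*\bigl(ch(\sP)\cdot\Td(\mT_{X/k})\cap[X]_{vir}\bigr).
\]
\end{proposition}

Suppose that $f$ is a closed embedding $i:X\to S$ followed by a smooth morphism
$s:S\to Y$. To an $f$-perfect complex $\sF$, Lowrey and Sch\"urg attach the class
\begin{equation}\label{LSformula}
\Td(i^*\mT_{S/Y})\cdot dch^S_X(\sF)\cdot[s^*],
\end{equation}
where $dch^S_X(\sF)$ is the local Chern character of $i_*\sF$. Their main result
has two parts, and we prove both.

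\begin{theorem}\label{bivariant}
There is a morphism of bivariant theories $\tau:K\to\dCH_\mQ$ such that
$\tau_f(\sF)$ equals \eqref{LSformula} for every factorization $f=s\circ i$.
\end{theorem}

\begin{theorem}\label{grr}
For every quasi-smooth $f:X\to Y$ we have
$\tau_f(\sO_X)=\Td(\mT_{X/Y})\cdot[f^!]_{vir}$.
\end{theorem}

The difficulty of Theorem~\ref{grr} lies in the case of an embedding.

\begin{proposition}\label{key}
For every quasi-smooth closed embedding $i:X\to Y$ we have
$dch^Y_X(\sO_X)=\Td(\mT_{X/Y})\cdot[i^!]_{vir}$.
\end{proposition}

In \cite{LS} this is proved by extending $\sO_X$ over the deformation to the
normal cone. The extension is built on Koszul charts and glued by
$\infty$-categorical descent. Our observation is that both sides commute with
proper pushforward, so one may take $Y$ to be a variety and blow up the
underlying scheme of $X$. The local equations of $X$ then become
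$(t,0,\dots,0)$, its homotopy sheaves can be read off, and the proposition is a
four-line computation. Homotopy sheaves are ordinary sheaves, so there is no
higher gluing data to follow.

For Theorem~\ref{bivariant} we show that \eqref{LSformula} is the operator
``tensor with $\sF$'' on G-theory, carried over to Chow groups by the isomorphism
of Baum, Fulton and MacPherson \cite{BFM}. Independence of the factorization and
the three bivariant compatibilities then follow together from base change and the
projection formula. This way of producing a bivariant transformation is not new:
it is used in \cite{AGP}, and in \cite{LS} for products. The Riemann-Roch
theorems that we quote concern only ordinary schemes, and are listed in
\S\ref{classical}. No result of \cite{LS} is used.

The factorizations in \cite{LS} come from an embedding of $X$ itself in
projective space. Such an embedding need not exist when only the truncation of
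$X$ is quasi-projective \cite{An}. Appendix~\ref{app} covers this weaker
hypothesis, and can be skipped by a reader who works with quasi-projective
derived schemes. In \S\ref{compare} we compare our argument with earlier ones and
give the sources of its ingredients.

\subsection{Notation}

Let $k$ be a field and $B$ a smooth separated $k$-scheme of finite type. The
truncation of a derived scheme is written $\iota_X:\ov X\to X$, and $X$ is
\emph{discrete} if $X=\ov X$. We work throughout in the category $\dSch$ of
derived $B$-schemes with $\ov X$ quasi-projective over $B$. A \emph{variety} is
an integral discrete scheme. Fiber products and functors on complexes are
derived, and indexing is homological.

A \emph{factorization} of $f$ is an expression $f=s\circ i$ in $\dSch$ with $i$ a
closed embedding and $s$ smooth. If $X$ is quasi-projective, that is, closed in
an open subscheme $U$ of a projective bundle over $B$, then
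$X\to U\times_BY\to Y$ is a factorization. This applies in particular to affine
$X$.

\section{Derived algebraic geometry}

Our derived schemes are modeled on simplicial commutative rings. Base change and
the projection formula hold for all morphisms in $\dSch$ \cite[\S3.4.2]{SAG}. A
discrete object embeds in a smooth separated $k$-scheme. It therefore has an
ample family of line bundles, and its perfect complexes are represented by
bounded complexes of vector bundles \cite[Exp.~II]{SGA6}.

Let $\Coh(X)$ consist of the quasi-coherent complexes with finitely many nonzero
homotopy sheaves, each coherent on $\ov X$. Let $G(X)$ be its Grothendieck group.
The map $[\sM]\mapsto\sum(-1)^n[\pi_n\sM]$ is inverse to $\iota_{X*}$ and
identifies $G(X)$ with $G(\ov X)$. Proper pushforward preserves $\Coh$, by
d\'evissage to the discrete case.

We use the Hurewicz theorem for the cotangent complex \cite[\S25.3.6]{SAG}: if
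the fiber $J$ of $R\to R'$ is $m$-connective, with $m\ge0$, then $\mL_{R'/R}$ is
$(m+1)$-connective and
\begin{equation}\label{hurewicz}
\pi_{m+1}\mL_{R'/R}\cong\pi_mJ\otimes_{\pi_0R}\pi_0R'
\qquad\text{(ordinary tensor product).}
\end{equation}

\subsection{Quasi-smooth embeddings}

A morphism is \emph{quasi-smooth} if its cotangent complex is perfect of
Tor-amplitude $[0,1]$. For a closed embedding $i:X\to Y$ this means that
$\mL_{X/Y}[-1]$ is locally free. Equivalently, $X$ is locally the derived zero
locus of functions $a_1,\dots,a_r$ on $Y$ \cite[\S2.3]{KR}. In particular
$i_*\sO_X$ is locally a Koszul complex, and so is perfect.

Write $N^\vee$ for the vector bundle $\iota_X^*\mL_{X/Y}[-1]$, and $\sI$ for the
ideal of $\ov X$ in $\ov Y$. The canonical map $N^\vee\to\sI/\sI^2$ is onto,
since it sends a local basis to the $a_j$. If $\ov\imath:\ov X\to\ov Y$ is a
regular embedding, its normal bundle $C$ is thus a subbundle of $N$. We call
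$E=N/C$ the \emph{excess bundle}. Only regular embeddings of codimension $0$ and
$1$ will be needed.

\begin{lemma}\label{exterior}
Let $i:X\to Y$ be a quasi-smooth closed embedding with $Y$ discrete and
$\ov\imath$ regular. Then $\pi_n\sO_X\cong\Lambda^nE^\vee$ for all $n$.
\end{lemma}

\begin{proof}
Near a point of $X$, order the equations so that $a_1,\dots,a_c$ minimally
generate the stalk of $\sI$. They form a regular sequence. An invertible linear
change of the equations does not alter the derived zero locus, so by subtracting
combinations of $a_1,\dots,a_c$ we can arrange that $a_{c+1}=\dots=a_r=0$. Thus,
locally,
\[
\pi_*\sO_X\cong\sO_{\ov X}\otimes_k
 \operatorname{Tor}_*^{k[x_{c+1},\dots,x_r]}(k,k),
\]
an exterior algebra on generators of degree one. It follows that multiplication
induces an isomorphism $\Lambda^n\pi_1\sO_X\to\pi_n\sO_X$ on all of $\ov X$.

To identify $\pi_1\sO_X$, consider the triangle
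$\iota_X^*\mL_{X/Y}\to\mL_{\ov X/Y}\to\mL_{\ov X/X}$. Its first arrow is
$N^\vee[1]\to C^\vee[1]$, so $\mL_{\ov X/X}\cong E^\vee[2]$. On the other hand,
$\pi_2\mL_{\ov X/X}\cong\pi_1\sO_X$ by \eqref{hurewicz} with $m=1$.
\end{proof}

\section{Relative perfection}

\begin{lemma}\label{perf}
Let $X\xrightarrow{i}S\xrightarrow{s}Y$ be a factorization of $f$. For a
quasi-coherent complex $\sF$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $i_*\sF$ is perfect.
\item[(b)] $i_*\sF$ is pseudo-coherent and has finite Tor-amplitude over $Y$.
\item[(c)] $\pi_n\sF=0$ for $n\ll0$, and $\sF\otimes f^*\sM\in\Coh(X)$ for every
$\sM\in\Coh(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the projection formula we may replace $\sF$ by $i_*\sF$ and assume $X=S$.
Since $s$ is flat, (a) implies (b).

Assume (b). It is enough to check (c) for a coherent sheaf $\sM$ on $\ov Y$. Then
$\sF\otimes s^*\sM$ is the pushforward of $\iota_S^*\sF\otimes\ov s^{\,*}\sM$.
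This is a pseudo-coherent complex on a Noetherian scheme, and it is bounded by
the hypothesis on Tor-amplitude.

Assume (c). Taking $\sM=\sO_{\ov Y}$ gives $\iota_S^*\sF\in\Coh(\ov S)$. Taking
for $\sM$ the residue field of a closed point $y$ shows that $\sF|_{S_y}$ is in
$\Coh(S_y)$, and hence is perfect, because $S_y$ is regular. So the derived
fibers of $\iota_S^*\sF$ at closed points are bounded. Its minimal free
resolutions at these points are then finite, and $\iota_S^*\sF$ is perfect.
Finally, a bounded below module over a simplicial ring $R$ is perfect if its base
change to $\pi_0R$ is \cite[Proposition 2.7.3.2]{SAG}. This gives (a).
\end{proof}

In \cite{LS}, $\sF$ is called \emph{$f$-perfect} if (b) holds for some
factorization \'etale locally on $X$. Condition (c) is \'etale local and involves
no factorization, so it characterizes the $f$-perfect complexes for every $f$.
We denote their category by $\Perf(f)$.

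If $f$ is quasi-smooth, then so is the embedding in any local factorization, by
the triangle of cotangent complexes. Hence $\sO_X\in\Perf(f)$ by (a).

\section{The two bivariant theories}

Given $f:X\to Y$ and $V\to Y$, we write $W=X\times_YV$. A subscript $V$ denotes
base change, as in $f_V:W\to V$. In both theories one pushes forward along proper
morphisms and pulls back along homotopy fiber squares.

\subsection{Bivariant algebraic K-theory}

Put $K(f)=K_0(\Perf(f))$. For $X\xrightarrow{f}Y\xrightarrow{g}Z$ the operations
are as follows.
\begin{itemize}
\item The pullback of $\sF\in\Perf(f)$ is $\sF_V$. It is $f_V$-perfect by base
change and Lemma~\ref{perf}(a), applied locally on $X$.
\item The product of $\sF\in\Perf(f)$ and $\sG\in\Perf(g)$ is
$\sF\otimes f^*\sG$. It is $gf$-perfect by Lemma~\ref{perf}(c), since
\begin{equation}\label{prod}
(\sF\otimes f^*\sG)\otimes(gf)^*\sM\cong\sF\otimes f^*(\sG\otimes g^*\sM).
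\end{equation}
\item For $f$ proper, the pushforward of $\sF\in\Perf(gf)$ is $f_*\sF$. It is
$g$-perfect by Lemma~\ref{perf}(c), since $f_*$ has finite cohomological
dimension and
\begin{equation}\label{push}
f_*\sF\otimes g^*\sM\cong f_*(\sF\otimes(gf)^*\sM).
\end{equation}
\end{itemize}
The bivariant axioms are instances of functoriality, base change and the
projection formula.

By Lemma~\ref{perf}(c), each $\sF\in\Perf(f)$ gives homomorphisms
\[
\Phi_\sF:G(V)\to G(W),\qquad[\sM]\mapsto[\sF_V\otimes f_V^*\sM].
\]
They depend additively on $[\sF]\in K(f)$. They commute with pushforward along
proper morphisms $V'\to V$, again by base change and the projection formula.

\subsection{Bivariant operational derived Chow}

Put $\dCH(X)=\CH(\ov X)$. Let $i:X\to Y$ be a quasi-smooth closed embedding. Its
virtual Gysin homomorphism $[i^!]_{vir}:\dCH(V)\to\dCH(W)$ acts on a subvariety
$A\subset\ov V$ by embedding the normal cone $C_{A\cap\ov W}A$ in $N|_{\ov W}$
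and intersecting with the zero section. For a general quasi-smooth $f$,
$[f^!]_{vir}$ is the virtual pullback for the obstruction theory
$\iota_X^*\mL_{X/Y}$. Virtual pullbacks commute with proper pushforward, respect
composition, and agree with flat pullback for smooth morphisms
\cite[\S\S3--4]{Ma}.

If $Y$ is discrete and $\ov\imath$ is regular, all the cones above lie in the
subbundle $C$ of $N$. The excess formula \cite[Theorem 6.3]{Fu}, applied to the
zero sections of $C$ and $N$, then gives
\begin{equation}\label{excess}
[i^!]_{vir}=\ctop(E)\cdot[\ov\imath^{\,!}],
\end{equation}
where $[\ov\imath^{\,!}]$ is the usual refined Gysin homomorphism. The next lemma
reduces us to this situation.

\begin{lemma}\label{blowup}
Let $X\to Y$ be a closed embedding. Then $\dCH(Y)$ is generated by classes
$h_*[V]$, where $V$ is a variety, $h:V\to Y$ is proper, and $\ov W\to V$ is a
regular embedding.
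\end{lemma}

\begin{proof}
Let $A\subset\ov Y$ be a subvariety. If $A\subset\ov X$, take $V=A$, so that
$\ov W=V$. Otherwise let $V$ be the blow-up of $A$ along $A\cap\ov X$, so that
$\ov W$ is a possibly empty effective Cartier divisor. In both cases
$h_*[V]=[A]$.
\end{proof}

A class in $\dCH_\mQ(f)$ is a family of homomorphisms
$\dCH(V)_\mQ\to\dCH(W)_\mQ$, one for each $V\to Y$, that commutes with proper
pushforward, flat pullback, and the virtual Gysin homomorphisms of quasi-smooth
closed embeddings. As usual with Chern characters, we do not require it to be
homogeneous. The product of classes is composition, pushforward is composition
with pushforward of cycles, and pullback is restriction of the family.

Since $\ov W$ is the ordinary fiber product of $\ov X$ and $\ov V$ over $\ov Y$,
a bivariant class for $\ov f$ in the sense of \cite[Chapter 17]{Fu} gives such a
family of homomorphisms. We call these families \emph{classical}.

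\begin{lemma}\label{classicalclass}
A classical family $\sigma$ belongs to $\dCH_\mQ(f)$.
\end{lemma}

\begin{proof}
We need only show that $\sigma$ commutes with $[j^!]_{vir}$ for a quasi-smooth
closed embedding $j:V'\to V$ over $Y$. Both composites commute with proper
pushforward. By Lemma~\ref{blowup} we may therefore assume that $V$ is a variety
and $\ov\jmath$ is regular. Now use \eqref{excess}: $\sigma$ commutes with
refined Gysin homomorphisms by definition, and with Chern classes by
\cite[Proposition 17.3.2]{Fu}.
\end{proof}

For a perfect complex on $X$, the classes $ch$ and $\Td$ are those of its
restriction to $\ov X$.

\section{$dch$ and blowing up}

\subsection{The local Chern character}\label{classical}

We use the following facts about discrete schemes.
\begin{enumerate}
\item[(F1)] A perfect complex $\sP$ on $V$ that is exact off a closed subscheme
$Z$ has a local Chern character $ch^V_Z(\sP)$, a rational bivariant class for
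$Z\to V$. It is additive on distinguished triangles, compatible with base change
and with enlarging $Z$, and equal to $ch(\sP)$ when $Z=V$ \cite[\S18.1]{Fu}.
\item[(F2)] If $j:Z\to V$ is a regular embedding with normal bundle $C$, and $M$
is a vector bundle on $Z$, then $ch^V_Z(j_*M)=ch(M)\cdot\Td(C)^{-1}\cdot[j^!]$
\cite[Corollary 18.1.2]{Fu}.
\item[(F3)] There are isomorphisms $\tau_V:G(V)_\mQ\to\CH(V)_\mQ$ that commute
with proper pushforward. They satisfy
$\tau_V(M\otimes\xi)=ch(M)\cap\tau_V(\xi)$ for a vector bundle $M$, and
$\tau_{V'}(g^*\xi)=\Td(\mT_{V'/V})\cap g^!\tau_V(\xi)$ when $g:V'\to V$ is smooth
or a regular embedding \cite[Theorem 18.3, Corollary 18.3.2]{Fu}.
\end{enumerate}
For a derived scheme $V$ we put $\tau_V=\tau_{\ov V}$. For a closed embedding
$i:X\to Y$ and $\sF\in\Perf(i)$, the derived local Chern character of \cite{LS}
is the classical family
\[
dch^Y_X(\sF)=ch^{\ov Y}_{\ov X}(\iota_Y^*i_*\sF).
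\]
It is compatible with base change, because $i_*$ is.

\subsection{$dch^Y_X(\sO_X)$ and the excess bundle}

\begin{proof}[Proof of Proposition~\ref{key}]
Both sides are compatible with base change and commute with proper pushforward.
By Lemma~\ref{blowup}, applied to each base change of $i$, we may assume that $Y$
is a variety and $\ov\imath$ is regular. By Lemma~\ref{exterior} the homotopy
sheaves of $\sO_X$ are the vector bundles $\Lambda^nE^\vee$ on $\ov X$, and so
they are perfect on $Y$. Hence
\begin{align*}
dch^Y_X(\sO_X)
 &=\textstyle\sum_n(-1)^n\,ch^Y_{\ov X}(\ov\imath_*\Lambda^nE^\vee)
   &&\text{by (F1)}\\
 &=\textstyle\sum_n(-1)^n\,ch(\Lambda^nE^\vee)\cdot\Td(C)^{-1}
   \cdot[\ov\imath^{\,!}]
   &&\text{by (F2)}\\
 &=\ctop(E)\cdot\Td(E)^{-1}\cdot\Td(C)^{-1}\cdot[\ov\imath^{\,!}]\\
 &=\Td(N)^{-1}\cdot[i^!]_{vir}
   &&\text{by \eqref{excess}.}
\end{align*}
The third equality is the Borel-Serre identity \cite[Example 3.2.5]{Fu}: in terms
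of the Chern roots $x_j$ of $E$, both $\sum(-1)^nch(\Lambda^nE^\vee)$ and
$\ctop(E)\Td(E)^{-1}$ equal $\prod(1-e^{-x_j})$. Finally
$\iota_X^*\mT_{X/Y}=N[-1]$, so $\Td(N)^{-1}=\Td(\mT_{X/Y})$.
\end{proof}

\subsection{The local Chern character and G-theory}

Let $\sP$, $Z$ and $V$ be as in (F1). Tensoring with $\sP$ and taking the
alternating sum of homology sheaves defines a map $G(V)\to G(Z)$, by
d\'evissage. The following formula is \cite[Example 18.3.12]{Fu}. For
completeness we prove it, using the splitting principle for complexes (compare
\cite{Iv}).

\begin{lemma}\label{localrr}
For $\xi\in G(V)_\mQ$ we have
$\tau_Z(\sP\otimes\xi)=ch^V_Z(\sP)\cap\tau_V(\xi)$.
\end{lemma}

\begin{proof}
If $h:V'\to V$ is proper, the formula for $(h^*\sP,\xi')$ implies the formula for
$(\sP,h_*\xi')$. If $h$ is also surjective, then $h_*$ is onto on rational
cycles, and hence on rational G-theory by (F3). So we may replace $V$ by a proper
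surjective cover, and in particular assume that it is a variety. The case $Z=V$
is part of (F3), so suppose that $U=V\setminus Z$ is not empty.

Represent $\sP$ by a bounded complex of vector bundles $(P_n,d)$. Over $U$ the
images $Q_n=d(P_{n+1})$ are subbundles. Let $U'\to U$ be the fiber product of
their flag bundles. As $n$ varies and $Q$ runs through the universal flag of
$Q_n$, the subcomplexes
\[
\cdots\to P_{n+3}\to P_{n+2}\to d^{-1}Q\to Q\to0
\]
form a filtration of $\sP|_{U'}$. Each graded piece is, up to shift, an
isomorphism of line bundles $L\to L'$. The filtration gives a complete flag in
each $P_n$, and so embeds $U'$ in the fiber product of the flag bundles of the
$P_n$. Let $V'$ be the closure of $U'$ there. It is a variety, proper and
surjective over $V$, and the preimage of $U$ in it is $U'$.

The flags extend to $V'$. They still define subcomplexes, since this is a closed
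condition. Each graded piece $L\to L'$ is an isomorphism on $U'$, so it resolves
a line bundle on an effective Cartier divisor lying over $Z$. Both sides of the
formula are additive in $\sP$ and compatible with enlarging $Z$. We are thus
reduced to $\sP=j_*M$, where $j:Z\to V$ is an effective Cartier divisor and $M$
is a line bundle on $Z$. Then $\sP\otimes\xi=M\otimes j^*\xi$, and by (F3) and
(F2) both sides equal $ch(M)\cdot\Td(\sO_V(Z))^{-1}\cap j^!\tau_V(\xi)$.
\end{proof}

\section{$\tau$: tensor product transported to Chow groups}

For any $f:X\to Y$ and $\sF\in\Perf(f)$, let $\tau_f(\sF)$ be the family of
homomorphisms
\begin{equation}\label{deftau}
\tau_W\circ\Phi_\sF\circ\tau_V^{-1}:\dCH(V)_\mQ\to\dCH(W)_\mQ .
\end{equation}
It depends additively on $[\sF]\in K(f)$.

\begin{proposition}\label{agree}
For every factorization $f=s\circ i$, the family $\tau_f(\sF)$ equals
\eqref{LSformula}.
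\end{proposition}

\begin{proof}
Both families commute with the isomorphisms $\iota_{V*}$, so it suffices to
compare them on discrete $V$. After base change we may take $V=Y$. Then $S$ is
discrete, and $\sP=i_*\sF$ is a perfect complex on $S$ that is exact off $\ov X$.
Since $i_*(\sF\otimes f^*\sM)\cong\sP\otimes s^*\sM$, we have
$\Phi_\sF(\xi)=\sP\otimes s^*\xi$ in $G(\ov X)$. By Lemma~\ref{localrr} and (F3),
\[
\tau_X(\Phi_\sF(\xi))=ch^S_{\ov X}(\sP)\cap\tau_S(s^*\xi)
 =ch^S_{\ov X}(\sP)\cdot\Td(\mT_{S/Y})\cap s^*\tau_Y(\xi).
\]
Chern classes commute with bivariant classes, so this is \eqref{LSformula}
applied to $\tau_Y(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bivariant}]
The families \eqref{deftau} respect pullback by definition. Applied after each
base change, \eqref{prod} and \eqref{push} say that
\[
\Phi_{\sF\otimes f^*\sG}=\Phi_\sF\circ\Phi_\sG
\qquad\text{and}\qquad
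\Phi_{f_*\sF}=f_*\circ\Phi_\sF .
\]
Conjugating by the isomorphisms of (F3), which commute with proper pushforward,
we get
\begin{equation}\label{compat}
\tau_{gf}(\sF\otimes f^*\sG)=\tau_f(\sF)\cdot\tau_g(\sG)
\qquad\text{and}\qquad
\tau_g(f_*\sF)=f_*\tau_{gf}(\sF).
\end{equation}
It remains to see that $\tau_f(\sF)$ lies in $\dCH_\mQ(f)$. If $f$ has a
factorization, then $\tau_f(\sF)$ is classical by Proposition~\ref{agree}, and
Lemma~\ref{classicalclass} applies. Proposition~\ref{general} deduces the general
case from this one.
\end{proof}

\section{Applications}

\subsection{Grothendieck-Riemann-Roch}

\begin{proof}[Proof of Theorem~\ref{grr}]
If $f=s\circ i$ is a factorization, then $i$ is quasi-smooth.
Propositions~\ref{agree} and~\ref{key} and the triangle
$\mT_{X/S}\to\mT_{X/Y}\to i^*\mT_{S/Y}$ give
\[
\tau_f(\sO_X)=\Td(i^*\mT_{S/Y})\cdot\Td(\mT_{X/S})\cdot[i^!]_{vir}\cdot[s^*]
 =\Td(\mT_{X/Y})\cdot[f^!]_{vir}.
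\]
Again Proposition~\ref{general} deduces the general case from this one.
\end{proof}

In view of \eqref{deftau}, the theorem can be restated as follows.

\begin{corollary}
If $f:X\to Y$ is quasi-smooth and $\xi\in G(Y)$, then
$\tau_X(f^*\xi)=\Td(\mT_{X/Y})\cdot[f^!]_{vir}\cap\tau_Y(\xi)$.
\end{corollary}

Taking $Y=B=\spec k$ and $\xi=[\sO_Y]$ gives Kontsevich's formula
\begin{equation}\label{kontsevich}
\tau_{\ov X}\Bigl(\sum_n(-1)^n[\pi_n\sO_X]\Bigr)=\Td(\mT_{X/k})\cap[X]_{vir}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{cohom}]
Proposition~\ref{agree} for the identity of $X$ gives
$\tau_X(\sP)=ch(\sP)\cap\tau_X(\sO_X)$, and likewise for $f_*\sP$ on $Y$. By
\eqref{kontsevich} the assertion is then $\tau_Y(f_*\sP)=f_*\tau_X(\sP)$, which
holds by (F3).
\end{proof}

\subsection{Comparison with earlier proofs}\label{compare}

\subsubsection{Comparison with Lowrey-Sch\"urg}

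The theorems and the two bivariant theories are those of \cite{LS}.
Lemmas~\ref{exterior} and~\ref{blowup} replace the deformed complex and the
descent argument of \cite[\S5.2]{LS}. The same blow-up shows that classical
classes commute with virtual Gysin homomorphisms. Proposition~\ref{agree}
replaces three separate arguments in \cite[\S6]{LS}: the comparison of two
factorizations, the treatment of pushforward by a resolution of the diagonal of a
projective bundle, and the reduction of products to closed embeddings.

Our tools are classical. Blowing up to reach a divisor and an excess bundle is
how Fulton proves that Gysin homomorphisms commute \cite[Theorem 6.4]{Fu}, and
Kiem and Li use such blow-ups to localize virtual structure sheaves \cite{KL}.
Lemma~\ref{exterior} is a derived form of the computation of Tor sheaves behind
the excess formula in K-theory \cite[Exp.~VII]{SGA6}, \cite[\S3]{Th}. What we add
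is that these two devices suffice for the virtual theorem. The ordinary
deformation to the normal cone is still present in the textbook proofs of (F2)
and (F3).

\subsubsection{Comparison with Ciocan-Fontanine-Kapranov and Fantechi-G\"ottsche}

In characteristic zero, \eqref{kontsevich} is proved for dg-manifolds in
\cite[Theorem 4.2.3]{CK}, and its analogue for perfect obstruction theories in
\cite{FG}. Both arguments compute the Riemann-Roch class of a normal cone. To
relate the derived structure sheaf to that cone, \cite{CK} uses spectral
sequences and localization in $\mathbb{G}_m$-equivariant K-theory. These steps
are not needed here. Working bivariantly allows the ambient variety to be
singular, so we are free to blow it up.

\subsubsection{Comparison with Anderson-Gonzales-Payne}

The closest precedent for \eqref{deftau} is \cite{AGP}, where operational
K-theory is carried to operational Chow theory by the Riemann-Roch isomorphism.
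Vezzosi's appendix to that paper maps relatively perfect complexes to operational
K-theory. The authors note that for ordinary quasi-projective schemes such a
factorization is already contained in \cite[Example 18.3.16]{Fu}. They work in
characteristic zero in order to resolve singularities, and they compare
orientations for local complete intersection morphisms.

\subsubsection{Comparison with Khan}

Khan proves a virtual Riemann-Roch theorem for derived Artin stacks \cite{Kh1};
see also \cite[\S6]{Kh2}. His setting is much more general than ours, and his
proof uses motivic sheaves and a derived deformation to the normal bundle. The
equality in K-theory implied by Lemma~\ref{exterior} is a case of his virtual
excess formula \cite{Kh3}, which is also proved by a derived deformation. In the
case we need, the local computation of homotopy sheaves is enough.

\appendix
\section{Morphisms without a factorization}\label{app}

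We use Jouanolou's trick, lifted to derived schemes.

\begin{lemma}\label{jouanolou}
For $X\in\dSch$ there is a smooth morphism $p:X'\to X$, with $X'$ affine, such
that $p^*$ is bijective on Chow groups after every base change.
\end{lemma}

\begin{proof}
Since $\ov X$ has an ample family of line bundles, there is a torsor
$p_0:X'_0\to\ov X$ under a vector bundle with $X'_0$ affine
\cite[Proposition 4.4]{We}. Such a torsor is the complement of a hyperplane
subbundle in a projective bundle. So $p_0^*$ is bijective after every base
change, by the projective bundle formula and the localization sequence
\cite[Theorem 3.3, Proposition 1.8]{Fu}.

We lift $p_0$ along the Postnikov tower $\ov X=X_0\to X_1\to\cdots$ of $X$. Here
$X_{n+1}$ is the square-zero extension of $X_n$ given by a map
$\delta:\mL_{X_n}\to(\pi_{n+1}\sO_X)[n+2]$ \cite[Lemma 2.2.1.1]{TV}. Recall also
that a morphism is smooth exactly when its truncation is smooth and the homotopy
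sheaves of the source are pulled back from those of the target
\cite[Theorem 2.2.2.6]{TV}.

Suppose that $p_n:X'_n\to X_n$ is a smooth lift of $p_0$. Since $X'_n$ is affine
and $\mL_{X'_n/X_n}$ is locally free, the map $p_n^*\mL_{X_n}\to\mL_{X'_n}$ has a
retraction. Hence $p_n^*\delta$ extends to $\mL_{X'_n}$. This defines a
square-zero extension $X'_{n+1}$ of $X'_n$ and a morphism
$p_{n+1}:X'_{n+1}\to X_{n+1}$ extending $p_n$. The one new homotopy sheaf is
$p_0^*\pi_{n+1}\sO_X$, so $p_{n+1}$ is smooth. Setting
$\sO_{X'}=\lim_n\sO_{X'_n}$ gives a smooth morphism $p:X'\to X$ with truncation
$p_0$.
\end{proof}

\begin{proposition}\label{general}
For any $f:X\to Y$ in $\dSch$ and $\sF\in\Perf(f)$, the family $\tau_f(\sF)$ lies
in $\dCH_\mQ(f)$. If $f$ is quasi-smooth, then
$\tau_f(\sO_X)=\Td(\mT_{X/Y})\cdot[f^!]_{vir}$.
\end{proposition}

\begin{proof}
Take $p$ as in Lemma~\ref{jouanolou}. Since $X'$ is affine, $fp$ has a
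factorization, and both assertions have been proved for $fp$.
Proposition~\ref{agree} gives $\tau_p(\sO_{X'})=\Td(\mT_{X'/X})\cdot[p^*]$. The
identities of families \eqref{compat} were proved for all morphisms, so
\[
[p^*]\cdot\tau_f(\sF)=\Td(\mT_{X'/X})^{-1}\cdot\tau_{fp}(p^*\sF).
\]
Both $[p^*]$ and the right side commute with proper pushforward, flat pullback
and virtual Gysin homomorphisms. As $p^*$ is injective after every base change,
$\tau_f(\sF)$ commutes with them too.

For $f$ quasi-smooth and $\sF=\sO_X$, the right side is
\[
\Td(p^*\mT_{X/Y})\cdot[(fp)^!]_{vir}=[p^*]\cdot\Td(\mT_{X/Y})\cdot[f^!]_{vir},
\]
and we cancel $[p^*]$.
\end{proof}

\end{document}
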